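# The $\Phi^4_3$ measure is singular with respect to every log-concave measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barashkov and Gubinelli proved that the $\Phi^4_3$ measure on the torus is singular with respect to the Gaussian free field, and absolutely continuous with respect to a random shift of it. We prove that, at every coupling, it is singular with respect to every log-concave measure. In particular it is singular with respect to every Gaussian measure, whatever the mean and covariance. The proof rests on a formula that reconstructs the field from its high frequencies. This formula also shows that the measure is carried by a set meeting each coset of the Cameron–Martin space at most once, and it gives the optimal quantitative form of that statement. Finally, we upgrade absolute continuity with respect to the shifted field to equivalence.

## 1. Introduction

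Let $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$ carry normalised Lebesgue measure. Let $\mu$ be the Gaussian free field (GFF) with covariance $(1-\Delta)^{-1}$. Its Cameron–Martin space is $H^1$. For $\lambda>0$, the $\Phi^4_3$ measure is formally
$$\nu(d\phi)\propto \exp\Big(-\lambda\int(\phi^4-\infty\,\phi^2)\Big)\,\mu(d\phi).$$
Throughout, $\nu$ denotes either of the following:

- **(V)** any accumulation point of the cutoff measures of Barashkov and Gubinelli [4, 5];
- **(P)** an invariant measure of the parabolic $\Phi^4_3$ equation [9, 14], with any mass parameter.

We treat both constructions, so we need not identify them.

### Previous results

Barashkov and Gubinelli [5] proved that $\nu\perp\mu$. They also proved $\nu\ll\nu_{\rm drift}$, where $\nu_{\rm drift}$ is the law of an explicit random shift of the GFF.

Hairer, Kusuoka and Nagoji [11], building on earlier notes of Hairer, gave a general criterion for the law of a singular SPDE to be singular with respect to the law of its linearisation. Analogues of [5] for other models appear in [7, 15]. In all these singularity results, the comparison is with the one Gaussian measure on which the model is built.

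Hairer [1, Question 1] proved that $\nu$ is singular with respect to its translate by any fixed smooth nonzero function.

### New results

Call a probability measure on $\mathcal D'(\mathbb T^3)$ *log-concave* if every finite family of real Fourier coefficients has a log-concave law, possibly supported on an affine subspace. This class contains all Gaussian measures and is closed under weak limits.

**Theorem 1.** *For every $\lambda>0$, the measure $\nu$ is singular with respect to every log-concave probability measure on $\mathcal D'(\mathbb T^3)$.*

So no choice of mean and covariance gives a Gaussian reference measure for $\Phi^4_3$. Moreover, no reweighting or conditioning of $\nu$ is log-concave, however small the coupling. Both statements fail for $\Phi^4_2$, which is equivalent to the GFF.

Let $\Delta_j=\chi(2^{-j}D)$, $j\ge0$, be the Littlewood–Paley blocks. Here $0\le\chi\le1$ is smooth, radial and supported in $\{3/4\le|\omega|\le 8/3\}$. Set
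$$\kappa=\iint_{\mathbb R^3\times\mathbb R^3}\frac{\chi(\omega)\chi(\omega')\chi(\omega+\omega')}{|\omega|^2|\omega'|^2|\omega+\omega'|^2}\,d\omega\,d\omega',\qquad \sigma^2=\int_{\mathbb R^3}\frac{\chi(\omega)^2}{|\omega|^2}\,d\omega .$$
Considering equilateral triangles shows that $\kappa>0$. Define
$$R_J(\phi)=-\frac1{24\lambda\kappa J}\sum_{j=1}^J(\Delta_j\phi)^3,\qquad \mathcal E(\psi)=\liminf_{J\to\infty}\frac1J\sum_{j=1}^J4^j\|\Delta_j\psi\|_{L^2}^2 .$$
The quantity $\mathcal E$ measures the logarithmic divergence of the squared $H^1$ norm. It vanishes on $H^1$.

**Theorem 2.** *There is a Borel set $S$ with $\nu(S)=1$ and the following properties.*

*(a) (Reconstruction.) For $\phi\in S$, every Fourier coefficient of $R_J(\phi)$ converges to that of $\phi$. Moreover, if $W$ is a GFF and $a\in\mathbb R$, then for each fixed $\phi\in S$, almost surely $R_J(\phi+aW)\to\phi$ in the same sense.*

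*(b) (Rigidity.) For all $\phi,\phi'\in S$,*
$$\mathcal E(\phi-\phi')\ \ge\ \frac{64\kappa^2}{3\sigma^4}\,\lambda^2\,\|\phi-\phi'\|_{L^2}^2 ,$$
*where both sides may be infinite. In particular $(S-S)\cap H^1=\{0\}$.*

*(c) (Optimality.) In case (P), any two Borel sets $S_1,S_2$ of positive $\nu$-measure contain points $\phi\in S_1$, $\phi'\in S_2$ such that $\mathcal E(\phi-\phi')<\infty$ and $\phi-\phi'\in\mathcal C^s$ for all $s<1$.*

By (c), neither the regularity exponent $1$ nor the logarithmic rate in (b) can be improved, for any choice of $S$.

**Corollary 3.**

*(i) Let $\phi\sim\nu$, and let $\psi$ be an almost surely nonzero random element of $H^1$, depending on $\phi$ in an arbitrary way. Then the law of $\phi+\psi$ is singular with respect to $\nu$.*

*(ii) Modulo $\nu$-null sets, the tail $\sigma$-field of the Fourier modes is the whole Borel $\sigma$-field. Also, $\nu$ is singular with respect to every measure with independent Fourier modes.*

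*(iii) No measurable map $T$ with $T_*\mu\ll\nu$ satisfies $T(\phi+h)-T(\phi)\in H^1$ for all $\phi$ and all $h\in H^1$. In particular, no transport map from $\mu$ to $\nu$ is Lipschitz for the Cameron–Martin distance.*

Part (i) extends Hairer's theorem from deterministic smooth shifts to all random Cameron–Martin shifts. Our last result strengthens the other half of [5].

**Theorem 4.** *In case (V), the measures $\nu$ and $\nu_{\rm drift}$ are equivalent, and the relative entropy $H(\nu_{\rm drift}\,|\,\nu)$ is finite.*

The idea that a cubic observable detects the logarithmic mass renormalisation is Hairer's [1]. Here we localise the cube to single frequency scales, which gives an exact law of large numbers. Other borrowed ideas are credited where they are used.

## 2. Setting and quoted results

Write $\langle k\rangle=(1+|k|^2)^{1/2}$, $G(k)=\langle k\rangle^{-2}$, $\chi_j=\chi(2^{-j}\cdot)$, and
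$$g=4\lambda,\qquad N=2^j .$$
Let $\mathcal C^\alpha=B^\alpha_{\infty,\infty}$ and $\mathcal C^{\alpha-}=\bigcap_{\beta<\alpha}\mathcal C^\beta$. The paraproduct is $f\prec Y=\sum_i(\Delta_{<i-1}f)\,\Delta_iY$. Colons denote Wick products, and $\varepsilon>0$ is arbitrarily small.

### Construction (V)

We restate the results of [5] on the Gaussian probability space. Our cylindrical Brownian motion $B$ is their $X^u$, and the numbering refers to the April 2020 arXiv version.

Let $\rho$ be smooth and nonincreasing, equal to $1$ on $[0,9/10]$ and to $0$ on $[1,\infty)$. Put
$$r_s(k)=\rho(\langle k\rangle/s)^2,\qquad K_s(k)=G(k)\,\partial_sr_s(k),\qquad X_s=\int_0^sK_t^{1/2}dB_t,\qquad X=X_\infty .$$
We identify symbols with their Fourier multipliers. The drift solves the linear equation
$$u_s=-K_s^{1/2}\big(g\,{:}X_s^3{:}+3g\,\mathbf 1_{s\ge\bar T}\,(\theta_sZ_s)\prec{:}X_s^2{:}+F_s\big),\qquad Z_s=\int_0^sK_t^{1/2}u_t\,dt. \tag{1}$$
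Here $F_s=\langle D\rangle^{-1/2}{:}(\langle D\rangle^{-1/2}X_s)^n{:}$, and $\bar T$ and the odd integer $n$ are fixed large constants. The multipliers $\theta_s$ are uniformly bounded on $L^\infty$ and satisfy $\theta_sK_t=0$ for $t\ge s$. For large $s$ we have $\theta_s=\tilde\theta(D/s)$, where $\tilde\theta\in C_c^\infty$ equals $1$ near $0$.

Set $Z=Z_\infty$ and $\nu_{\rm drift}=\operatorname{Law}(X+Z)$. We use three facts.

**(V1)** [5, Table 1 and Lemma 2]. The variables $\sup_s\|{:}X_s^2{:}\|_{\mathcal C^{-1-\varepsilon}}$ and $\sup_s\|F_s\|_\infty$ have all moments, and $\mathbb E\sup_s\|Z_s\|_\infty^4<\infty$.

**(V2)** [5, §3.1]. Let $V_T$ be the renormalised quartic potential. The variables
$$D_T=\exp\Big(-V_T(X_T+Z_T)-\int_0^T\langle u_s,dB_s\rangle-\frac12\int_0^T\|u_s\|_2^2\,ds\Big)$$
are uniformly integrable. For some weak $L^1$ accumulation point $D_\infty$, the measure $\nu$ is the law of $X+Z$ under $(D_\infty/\mathbb ED_\infty)\,\mathbb P$.

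**(V3)** [5, Theorem 3], from [4]. Put $l_s=u_s+K_s^{1/2}\big(g\,{:}X_s^3{:}+3g\,(\theta_sZ_s)\prec{:}X_s^2{:}\big)$. Uniformly in $T$,
$$\mathbb E\Big[V_T(X_T+Z_T)+\frac12\int_0^T\|u_s\|_2^2ds\Big]\le C\Big(1+\mathbb E\|Z_T\|_4^4+\mathbb E\int_0^T\|l_s\|_2^2ds\Big).$$

### Construction (P)

Consider the renormalised equation
$$(\partial_t+1-\Delta)\phi=-g\phi^3+(m+\infty)\phi+\sqrt2\,\dot B .$$
Let $X(t)$ be the stationary solution of $(\partial_t+1-\Delta)X=\sqrt2\dot B$. Let $Y_p(t)$ be the stationary solution of $(\partial_t+1-\Delta)Y_p={:}X^p{:}$. We use the standard paracontrolled description from [9] and [14, §1.1 and Theorem 1.1].

**(P1)** For initial data in $\mathcal C^{-3/5}$, the solution is global and continuous in time. There is $\delta>0$ such that at each time $t>0$, almost surely, $Z=\phi(t)-X(t)$ satisfies
$$Z\in\mathcal C^{1/2-},\qquad Z+gY_3+3g\,Z\prec Y_2\in\mathcal C^{1+\delta}.$$

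In the notation of [14], the last expression is $w+\mathsf{com}_1(v,w)$, up to smoother terms. We may assume $\delta\le1/4$.

Start the equation from $\nu$ and fix $t>0$. Put $X=X(t)$, $X_s=X(t-s)$ and $r_s(k)=K_s(k)=e^{-s\langle k\rangle^2}$.

### Common features

In both cases $X$ is a GFF and $\nu\ll\operatorname{Law}(X+Z)$. The fields $X,(X_s)$ are jointly Gaussian and jointly stationary in space, with
$$\mathbb E[\hat X_s(k)\hat X(-k)]=r_s(k)G(k),\qquad \mathbb E|\hat X_s(k)|^2\le G(k).$$
In both cases we have, as a definition in case (V),
$$Y_p=\int_0^\infty K_s\,{:}X_s^p{:}\,ds,\qquad p=2,3 .$$
In case (P), this integral and the chaos computations below are understood as $L^2$ limits of Fourier truncations.

The functions $s\mapsto r_s(k)$ run monotonically between $0$ and $1$, all in the same direction, and $K_s=G|\partial_sr_s|$. Hence $\int_0^\infty K_s\,ds=G$, and the product rule gives
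$$\sum_{\rm cyclic}G(k_1)G(k_2)\int_0^\infty K_s(k_3)r_s(k_1)r_s(k_2)\,ds=G(k_1)G(k_2)G(k_3). \tag{2}$$

### Log-concave measures

We use two theorems about a log-concave probability measure on $\mathbb R^n$. The constants in both are universal.

**(CW)** Carbery and Wright [8, Theorem 8]. If $P$ is a polynomial of degree at most $d$ with $\|P\|_{L^2}>0$, then $\mathbb P(|P|\le t\|P\|_{L^2})\le Cd\,t^{1/d}$ for all $t>0$.

**(K)** Klartag [12, Theorem 1.2], with Cheeger's inequality and a linear change of variables. For $n\ge2$ and smooth $f$,
$$\operatorname{Var}f\le C\log n\;\|\operatorname{Cov}\|_{\rm op}\;\mathbb E|\nabla f|^2 .$$

## 3. The field at one frequency scale

**Lemma 5.** *For $p=2,3$ we have $\mathbb E|\hat Y_p(k)|^2\lesssim\langle k\rangle^{p-7}$. Almost surely $X\in\mathcal C^{-1/2-}$, $Y_2\in\mathcal C^{1-}$ and $Y_3\in\mathcal C^{1/2-}$.*

*Proof.* Recall that $(G*G)(k)\lesssim\langle k\rangle^{-1}$. Minkowski's inequality gives
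$$\mathbb E|\hat Y_2(k)|^2\le2G(k)^2(G*G)(k)\lesssim\langle k\rangle^{-5}.$$

Let $p=3$. In case (V), $K_s(k)\ne0$ forces $X_s$ to have spectrum in $\{\langle l\rangle\le2\langle k\rangle\}$, and we again use Minkowski's inequality. In case (P) we use
$$\iint_{\mathbb R_+^2} e^{-a(s+s')-b|s-s'|}\,ds\,ds'=\frac1{a(a+b)}.$$
In both cases we obtain
$$\mathbb E|\hat Y_3(k)|^2\lesssim G(k)\sum_l\frac{G(l)\,\langle k-l\rangle^{-1}}{\langle k\rangle^2+\langle l\rangle^2}\lesssim\langle k\rangle^{-4}.$$
For the last step, split the sum at $|l|=\langle k\rangle/2$ and $|l|=2\langle k\rangle$.

The regularity statements follow from stationarity, hypercontractivity and Besov embedding. ∎

**Lemma 6.** *Almost surely $Z\in\mathcal C^{1/2-}$, and*
$$\Delta_jZ=-g\,\Delta_jY_3-3g\,Z\,\Delta_jY_2+O(N^{-1-\delta})\quad\text{in }L^\infty, \tag{3}$$
*with a random constant. In case (V) one can take $\delta=1/4$.*

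*Proof.* We first recall a standard commutator bound. Let $M$ be a multiplier with symbol supported in $\operatorname{supp}\chi_j$, whose kernel satisfies $\int|M(x)|(1+N|x|)\,dx\le A$. For $0<\alpha<1$ and $\beta\in\mathbb R$,
$$\|M(f\prec Y)-f\,MY\|_\infty\lesssim A\,N^{-\alpha-\beta}\|f\|_{\mathcal C^\alpha}\|Y\|_{\mathcal C^\beta}. \tag{4}$$
Indeed, the difference is a sum over $|i-j|\le C$ of the terms
$$\int M(x-y)\,\big(\Delta_{<i-1}f(y)-f(x)\big)\,\Delta_iY(y)\,dy,$$
and the middle factor is $O\big((N^{-\alpha}+|x-y|^\alpha)\|f\|_{\mathcal C^\alpha}\big)$.

In case (P), (3) follows from (P1) and (4) with $M=\Delta_j$.

In case (V), equation (1) gives
$$Z=-gY_3-3g\int_{\bar T}^\infty K_s\big((\theta_sZ_s)\prec{:}X_s^2{:}\big)\,ds-\int_0^\infty K_sF_s\,ds .$$
The symbol of $K_s$ is $s^{-3}$ times a fixed smooth function of $\langle k\rangle/s$ supported in $[9/10,1]$. So $M=\Delta_jK_s$ vanishes unless $s\asymp N$, and it satisfies the kernel bound with $A\lesssim N^{-3}$. By (V1), the $j$-th blocks of the two integrals are $O(N^{-1+\varepsilon})$ and $O(N^{-2})$ respectively. Hence $Z\in\mathcal C^{1/2-}$.

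Now take $\alpha=1/2-\varepsilon$. We have $\theta_sZ_s=\theta_sZ$. For large $s$, this function is bounded in $\mathcal C^\alpha$ and differs from $Z$ by $O(s^{-\alpha})$ in $L^\infty$. By (4),
$$\Delta_jK_s\big((\theta_sZ)\prec{:}X_s^2{:}\big)=Z\,\Delta_jK_s{:}X_s^2{:}+O(N^{-5/2+2\varepsilon}).$$
Integrating over $s\asymp N$ proves (3), since the restriction $s\ge\bar T$ is vacuous for large $j$. ∎

Put $A_j={:}(\Delta_jX)^2{:}$ and
$$b_j(q)=\frac23\sum_{k_1+k_2+k_3=q}\ \prod_{i=1}^3\chi_j(k_i)G(k_i).$$
By convergence of Riemann sums, $b_j(q)\to2\kappa/3$ for each fixed $q$. Also, uniformly in $l$,
$$\mathbb E|\hat A_j(l)|^2\lesssim N^3N^{-4}=N^{-1}. \tag{5}$$

**Lemma 7.** *Uniformly in $q\in\mathbb Z^3$,*
$$\mathbb E\big|\widehat{A_j\Delta_jY_2}(q)-b_j(0)\mathbf 1_{q=0}\big|^2\lesssim N^{-3}. \tag{6}$$
*For each fixed $q$,*
$$\mathbb E\big|\widehat{A_j\Delta_jY_3}(q)-3b_j(q)\hat X(q)\big|^2\lesssim_q N^{-2}. \tag{7}$$

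*Proof.* We expand
$$\widehat{A_j\Delta_jY_p}(q)=\sum_k\chi_j(k)\hat A_j(q-k)\hat Y_p(k)$$
by Wick's formula, according to the number of contractions between the two factors. The $L^2$ norm of a multiple Wiener integral is at most a constant times the norm of its unsymmetrised kernel. Kernels belonging to different ordered tuples of frequencies are orthogonal.

*No contraction.* The kernels for different $k$ are orthogonal. By (5) and Lemma 5, the second moment is
$$\lesssim\sum_{|k|\asymp N}N^{-1}N^{p-7}\lesssim N^{p-5}.$$

*One contraction.* With $k_3=q-k_1-k_2$, this term equals
$$2p\sum_{k_2+l_1+\dots+l_{p-1}=q}\ \sum_{k_1}\ \prod_{i=1}^3\chi_j(k_i)\;G(k_1)\int_0^\infty K_s(k_3)r_s(k_1)\;{:}\hat X(k_2)\prod_{i=1}^{p-1}\hat X_s(l_i){:}\;ds .$$
Fix $(k_2,l_1,\dots,l_{p-1})$. The triangle inequality in $k_1$ and $s$ bounds the norm of the corresponding kernel by
$$CN^{-1}\Big(G(k_2)\prod_iG(l_i)\Big)^{1/2}.$$
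This kernel vanishes unless $|k_2|\asymp N$ and $|\sum_il_i|\lesssim N$. So the second moment is
$$\lesssim N^{-4}\sum_{|l|\lesssim N}G^{*(p-1)}(l)\lesssim N^{p-5}.$$

*Two contractions.* This term equals
$$p(p-1)\sum_{k_1+k_2+k_3=q}\ \prod_{i=1}^3\chi_j(k_i)\;G(k_1)G(k_2)\int_0^\infty K_s(k_3)r_s(k_1)r_s(k_2)\,\widehat{X_s^{p-2}}(q)\,ds .$$
For $p=2$ it is $b_j(0)\mathbf 1_{q=0}$, by symmetrising and using (2). For $p=3$, it becomes $3b_j(q)\hat X(q)$ in the same way once $\hat X_s(q)$ is replaced by $\hat X(q)$.

In case (V) this replacement is exact for large $j$, because only $s\asymp N$ contributes. In case (P) we have $\mathbb E|\hat X_s(q)-\hat X(q)|^2\le2s$ and $\int K_s(k_3)s^{1/2}ds\lesssim N^{-3}$. The replacement therefore costs $O(N^6N^{-4}N^{-3})=O(N^{-1})$ in $L^2$. ∎

**Lemma 8.** *Let $f_n$ be real trigonometric polynomials with pairwise disjoint spectra. Suppose $\|f_n\|_{H^{-1}}=1$ and that $f_n$ has spectrum in $\{|k|\ge2^n\}$. Then, under $\nu$, the sequence $\langle\phi,f_n\rangle$ is bounded in probability, and*
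$$\frac1L\sum_{n\le L}\langle\phi,f_n\rangle^2\to1\quad\text{almost surely.}$$
*Moreover, $\nu$ has no atoms.*

*Proof.* The variables $\langle X,f_n\rangle$ are independent standard Gaussians. Since $\nu\ll\operatorname{Law}(X+Z)$, the first two claims follow if $\langle Z,f_n\rangle\to0$ almost surely.

Let $f_n^j$ be the part of $f_n$ with frequencies in $\operatorname{supp}\chi_j$. Then $\|f_n^j\|_2\lesssim N$, and
$$\langle Z,f_n\rangle=\sum_{j\ge n-1}\langle\Delta_jZ,f_n^j\rangle.$$
By Lemma 5 and the orthogonality of distinct Fourier modes, $\mathbb E\langle\Delta_jY_3,f_n^j\rangle^2\lesssim N^{-2}$ and
$$\mathbb E\|f_n^j\Delta_jY_2\|_{H^{-1/4}}^2\lesssim N^{-5}\sum_l|\widehat{f_n^j}(l)|^2\sum_{|k|\asymp N}\langle k+l\rangle^{-1/2}\lesssim N^{-1/2}.$$
Insert (3) and use $Z\in H^{1/4}$. This gives
$$|\langle Z,f_n\rangle|\le C\,(2^{-\delta n}+\Xi_n),\qquad \mathbb E\,\Xi_n\lesssim2^{-n/4},$$
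where $\Xi_n\ge0$ and $C$ is a finite random constant independent of $n$. Hence $\langle Z,f_n\rangle\to0$ almost surely.

If $\phi_0$ were an atom, then $\langle X,f_n\rangle-\langle\phi_0,f_n\rangle\to0$ with positive probability. This is impossible for independent standard Gaussians. ∎

## 4. Proofs of Theorem 2 and Corollary 3

Let $S$ be the set of $\phi\in\mathcal D'$ such that, for every real trigonometric polynomial $h$,
$$\langle R_J(\phi),h\rangle\to\langle\phi,h\rangle, \tag{8}$$
$$\frac1J\sum_{j=1}^J4^{-j}\langle(\Delta_j\phi)^4,h\rangle\to3\sigma^4\int h. \tag{9}$$
By linearity these are countably many conditions, so $S$ is Borel.

**The set $S$ has full measure.** It suffices to show that $\phi=X+Z$ lies in $S$ almost surely. We have $\|\Delta_jX\|_\infty=O(N^{1/2+\varepsilon})$ and $\|\Delta_jZ\|_\infty=O(N^{-1/2+\varepsilon})$. Also $\langle\Delta_jZ,h\rangle=0$ for large $j$, so the Wick constant in $A_j$ does not contribute. Therefore
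$$
\begin{aligned}
\langle(\Delta_j\phi)^3-(\Delta_jX)^3,h\rangle&=3\langle A_j\Delta_jZ,h\rangle+o(1)\\
&=-3g\langle A_j\Delta_jY_3,h\rangle-9g\langle A_j\Delta_jY_2,Zh\rangle+o(1).
\end{aligned}
$$
The second line uses (3) and $\|A_j\|_\infty=O(N^{1+2\varepsilon})$ with $2\varepsilon<\delta$.

By (7) and Borel–Cantelli, $\langle A_j\Delta_jY_3,h\rangle\to2\kappa\langle X,h\rangle$ almost surely. The function $A_j\Delta_jY_2$ has spectrum in $\{|q|\lesssim N\}$, so (6) gives
$$\mathbb E\|A_j\Delta_jY_2-b_j(0)\|^2_{H^{-1/4}}\lesssim N^{-1/2}.$$
Since $Zh\in H^{1/4}$, it follows that $\langle A_j\Delta_jY_2,Zh\rangle\to\frac{2\kappa}3\langle Z,h\rangle$ almost surely. Altogether,
$$\langle(\Delta_j\phi)^3-(\Delta_jX)^3,h\rangle\to-6g\kappa\langle X+Z,h\rangle=-24\lambda\kappa\langle\phi,h\rangle .$$

The variables $\langle(\Delta_jX)^3,h\rangle$ are centred. For large $j$ they coincide with their Wick-ordered versions, so their variances are at most $9\sum_q|\hat h(q)|^2b_j(q)=O(1)$. They are independent along even $j$, and also along odd $j$. The strong law of large numbers now gives (8).

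In (9), replacing $\phi$ by $X$ changes the $j$-th term by $o(1)$. The variables $4^{-j}\langle(\Delta_jX)^4,h\rangle$ have bounded variance and the same independence property. Their means tend to $3\sigma^4\int h$, because $\mathbb E(\Delta_jX(x))^2\sim\sigma^2N$. This gives (9).

**Proof of (a).** The first claim is (8). For the second, fix $\phi\in S$ and write $\phi_j=\Delta_j\phi$, $W_j=\Delta_jW$. For large $j$,
$$\langle(\phi_j+aW_j)^3-\phi_j^3,h\rangle=3a\langle W_j,\phi_j^2h\rangle+3a^2\langle{:}W_j^2{:},\phi_jh\rangle+a^3\langle W_j^3,h\rangle .$$
These variables are centred, and independent along each parity class. Using (5), their variances are at most a constant times
$$N^{-2}\|\phi_j\|_4^4+N^{-1}\|\phi_j\|_2^2+1\lesssim v_j:=1+4^{-j}\|\phi_j\|_4^4 .$$
By (9), the $v_j$ have bounded Cesàro means, so $\sum_jv_j/j^2<\infty$. Kolmogorov's strong law finishes the proof.

**Proof of (b).** Put $\psi=\phi-\phi'$. From $|s^3-t^3|\le\frac32|s-t|(s^2+t^2)$ we get
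$$|\langle\phi_j^3-\phi_j'^3,h\rangle|\le\tfrac32\cdot2^j\|\Delta_j\psi\|_2\cdot2^{-j}\big(\|\phi_j^2h\|_2+\|\phi_j'^2h\|_2\big).$$
Average over $j\le J$ and apply Cauchy–Schwarz. Then use (8), and (9) with $h^2$ in place of $h$. This yields
$$24\lambda\kappa\,|\langle\psi,h\rangle|\le3\sqrt3\,\sigma^2\,\|h\|_2\,\mathcal E(\psi)^{1/2}.$$
Taking the supremum over $h$ with $\|h\|_2=1$ proves (b).

**Proof of (c).** Let $\phi(0),\phi'(0)$ be independent samples of $\nu$, independent of the noise. Evolve both with the same noise. For $t>0$, put $\psi=\phi(t)-\phi'(t)$. Subtracting the two expansions (3) gives
$$\Delta_j\psi=-3g\,\psi\,\Delta_jY_2+O(N^{-1-\delta}),\qquad\psi\in L^\infty .$$
Thus $\psi\in\mathcal C^{1-}$ and $\mathcal E(\psi)\lesssim\|\psi\|_\infty^2\,\mathcal E(Y_2)$. By Lemma 5 and Fatou's lemma, $\mathcal E(Y_2)<\infty$ almost surely.

Approximate $\mathbf 1_{S_1}$ and $\mathbf 1_{S_2}$ in $L^1(\nu)$ by bounded continuous functions. Stationarity and continuity in time then show that
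$$\mathbb P\big(\phi(t)\in S_1,\ \phi'(t)\in S_2\big)\to\nu(S_1)\nu(S_2)>0\qquad(t\downarrow0).$$
A small $t>0$ therefore provides the required pair. ∎

**Proof of Corollary 3.** (i) By (b), $\phi+\psi\notin S$ almost surely.

(ii) The limit of $R_J(\phi)$ is unaffected by changing finitely many modes, and it equals $\phi$ on $S$. This proves the first claim. If $\gamma$ has independent modes, Kolmogorov's zero–one law shows that $\gamma|_S$ is carried by at most one point. Since $\nu$ has no atoms, $\gamma\perp\nu$.

(iii) Fix $h\in H^1$. By the Cameron–Martin theorem, both $T(X)$ and $T(X+h)$ lie in $S$ almost surely, so they are equal by (b). Since $\mu$ is ergodic under $H^1$ translations, $T(X)$ is almost surely constant. This contradicts the absence of atoms. ∎

## 5. Proof of Theorem 1

Singularity under shifts does not by itself exclude log-concavity; see the example in [16]. We use instead that the reconstructing polynomials have small gradients.

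Suppose that $\gamma$ is log-concave and not singular with respect to $\nu$.

Let $(e_i)_{i\ge1}$ be the real orthonormal Fourier basis, with frequencies $k_i$ ordered by length. To obtain smooth densities, introduce the almost surely smooth field
$$\eta=\sum_i2^{-i}\langle k_i\rangle^{-1}\zeta_ie_i,$$
where the $\zeta_i$ are independent standard Gaussians. Set
$$\xi_i^0=\langle k_i\rangle\langle\phi,e_i\rangle,\qquad \xi_i=\langle k_i\rangle\langle\phi+\eta,e_i\rangle=\xi_i^0+2^{-i}\zeta_i .$$
The measures $\mathbb P_\gamma=\gamma\otimes\operatorname{Law}(\zeta)$ and $\mathbb P_\nu=\nu\otimes\operatorname{Law}(\zeta)$ are not mutually singular. In this section, expectations and $L^2$ norms of random variables refer to $\mathbb P_\gamma$. Gradients are taken in the variables $\xi_i$.

### Step 1. Transfer from $\nu$ to $\gamma$

We use the following principle, a form of the zero–one law for polynomials (compare [2]).

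> Let $P_n$ be polynomials of bounded degree, each in finitely many of the variables $\xi_i^0,\zeta_i$. If $P_n$ is bounded in $\mathbb P_\nu$-probability, then it is bounded in $L^2(\mathbb P_\gamma)$. If $P_n\to0$ in $\mathbb P_\nu$-probability, then $P_n\to0$ in $L^2(\mathbb P_\gamma)$.

To prove it, let $m>0$ be the total mass of $\mathbb P_\gamma\wedge\mathbb P_\nu$. If $\mathbb P_\nu(|P|>t)\le m/2$, then $\mathbb P_\gamma(|P|\le t)\ge m/2$. By (CW), $\|P\|_{L^2}\le(2Cd/m)^d\,t$, where $d$ bounds the degree. Both claims follow.

Since $\nu$ has no atoms, $\gamma$ is not a point mass. Choose $i_0$ such that $x=\langle\phi,e_{i_0}\rangle$ has positive variance. Define
$$Q_J=-\frac1{24\lambda\kappa J}\sum_{J<j\le2J}\big\langle(\Delta_j(\phi+\eta))^3,e_{i_0}\big\rangle .$$
This is a cubic polynomial in $(\xi_i)_{i\in I_J}$, for a finite set $I_J$ with $\min I_J\to\infty$ and $\log|I_J|\lesssim J$.

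For $\phi\in S$ and smooth $\eta$, (8) gives $Q_J\to x$. By almost orthogonality of the blocks and (9),
$$
\begin{aligned}
|\nabla Q_J|^2&=\frac{C}{J^2}\Big\|\sum_{J<j\le2J}\Delta_j\big[e_{i_0}(\Delta_j(\phi+\eta))^2\big]\Big\|_{H^{-1}}^2\\
&\lesssim\frac1{J^2}\sum_{j\le2J}4^{-j}\|\Delta_j(\phi+\eta)\|_4^4=O(1/J).
\end{aligned}
$$
Applying the transfer principle to $Q_J-x$ and to $J|\nabla Q_J|^2$, we obtain
$$\|Q_J-x\|_{L^2}\to0,\qquad \mathbb E|\nabla Q_J|^2\le C/J. \tag{10}$$

Next, let $\ell_n=\sum_ic_{n,i}\xi_i$ be finite linear forms with $\sum_ic_{n,i}^2=1$, whose smallest index tends to infinity. We claim that
$$\ell_n^2\to1\quad\text{weakly in }L^2(\mathbb P_\gamma). \tag{11}$$
Write $\ell_n=\langle\phi+\eta,f_n\rangle$. Then $\|f_n\|_{H^{-1}}=1$ and $\langle\eta,f_n\rangle\to0$. Every subsequence has a further subsequence to which Lemma 8 applies. Along it, $\ell_n^2$ is bounded in $L^2$ by the transfer principle, so we may pass to a weakly convergent subsequence. Lemma 8 still applies, and the transfer principle shows that the Cesàro means tend to $1$ in $L^2$. The weak limit is therefore $1$, which proves (11).

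*Remark.* By (11), $\operatorname{Cov}(\xi_{I_J})\le2\,\mathrm{Id}$ for large $J$. If $\log n$ in (K) is replaced by any $o(\log n)$, then (10) gives $\operatorname{Var}x=\lim\operatorname{Var}Q_J=0$, and the proof ends here. Such bounds appear in the recent preprints [13] and [6], the latter proving the Kannan–Lovász–Simonovits conjecture. The remaining steps make Theorem 1 independent of these preprints, by showing that the borderline bound (K) suffices.

### Step 2. Conditional laws

Fix a finite index set $I$ and an open ball $O\subset\mathbb R^I$. For large $J$, the sets $I$ and $I_J$ are disjoint. Write $z=\xi_I$, $y=\xi_{I_J}$ and $\bar y(z)=\mathbb E[y\,|\,z]$. We claim that, for all large $J$ and all $z\in O$,
$$\operatorname{Cov}(y\,|\,z)\le2\,\mathrm{Id},\qquad\|D\bar y(z)\|_{\rm op}\le C(I,O). \tag{12}$$

Let $\mathsf n$ be the Gaussian density of $(2^{-i}\zeta_i)_{i\in I}$. By Bayes' formula,
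$$\mathbb E[F(y)\,|\,z]=\mathbb E[F(y)\,\pi_z],\qquad \pi_z=\frac{\mathsf n(z-\xi_I^0)}{\mathbb E\,\mathsf n(z-\xi^0_I)} .$$
The map $z\mapsto\pi_z$ is $C^1$ with values in $L^2$. In particular $\{\pi_z:z\in\bar O\}$ is compact in $L^2$.

Weak convergence is uniform on compact sets of test vectors. Since (11) holds for every choice of unit vectors, it follows that $\mathbb E[(c\cdot y)^2\,|\,z]\to1$ uniformly over $|c|=1$ and $z\in O$. This proves the first bound. The second follows from
$$|c\cdot\partial_{z_i}\bar y(z)|\le\|c\cdot y\|_{L^2}\,\|\partial_{z_i}\pi_z\|_{L^2}.$$

### Step 3. A bounded functional of vector fields

For finite $I$, the vector $\xi_I$ has a smooth positive density $e^{-U_I}$ with $U_I$ convex. Moreover $\nabla U_I\in L^2$, because $\partial_iU_I(\xi_I)=\mathbb E[2^i\zeta_i\,|\,\xi_I]$.

For $v\in C_c^\infty(\mathbb R^I;\mathbb R^I)$, define
$$\nabla^*v=v\cdot\nabla U_I-\operatorname{div}v,\qquad\Gamma(v)=\mathbb E\operatorname{tr}\big((Dv)^2\big),$$
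where all functions are evaluated at $\xi_I$. Integration by parts gives $\mathbb E[F\,\nabla^*v]=\mathbb E[v\cdot\nabla F]$. It also gives Bochner's identity,
$$\mathbb E(\nabla^*v)^2=\Gamma(v)+\mathbb E[v\cdot(\nabla^2U_I)v]\ \ge\ \Gamma(v). \tag{13}$$

We need a standard density fact (see [10]). For a smooth positive probability density on $\mathbb R^n$, the functions $\nabla^*\nabla f$ with $f\in C_c^\infty$ are dense among the mean-zero $L^2$ functions. Indeed, suppose $F\in L^2$ is orthogonal to all of them. Then $F$ is smooth by elliptic regularity, and $\nabla^*\nabla F=0$. Hence $\mathbb E|\nabla(\tau F)|^2=\mathbb E[F^2|\nabla\tau|^2]$ for $\tau\in C_c^\infty$. Letting $\tau\to1$ with $\|\nabla\tau\|_\infty\to0$ shows that $F$ is constant.

For $a>0$, let $\mathcal K$ be the set of all compactly supported smooth vector fields $v$, over all finite index sets, such that
$$\|\nabla^*v\|_{L^2}<1,\qquad\mathbb E[x\,\nabla^*v]>a. \tag{14}$$
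Since $\operatorname{Cov}(x,\xi_{i_0})>0$, the density fact shows that $\mathcal K$ is nonempty for some $a>0$. Fix such an $a$. By (13), $\Gamma\le1$ on $\mathcal K$.

Iterating the following claim contradicts this bound, and so proves the theorem.

> There is $c_0>0$ such that for every $v\in\mathcal K$ there is $v'\in\mathcal K$ with $\Gamma(v')\ge\Gamma(v)+c_0$.

### Step 4. Proof of the claim

We extend $v$ to the coordinates $I_J$ in triangular form. This is an infinitesimal Knothe map, in the spirit of Ball, Barthe and Naor [3].

Let $v\in\mathcal K$ be defined on $\mathbb R^I$ and supported in an open ball $O$. Take $J$ large, with $z,y$ as in Step 2, and put
$$\Psi(z,y)=v(z)\cdot\nabla_z\big(U_{I\cup I_J}(z,y)-U_I(z)\big).$$
Then $\Psi\in L^2$, and $\Psi$ vanishes for $z\notin O$. Testing against smooth functions of $z$ and integrating by parts in $z$ gives
$$\mathbb E[F(y)\Psi\,|\,z]=-v\cdot\nabla_z\mathbb E[F(y)\,|\,z]$$
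for affine $F$. That is,
$$\mathbb E[\Psi\,|\,z]=0,\qquad\mathbb E[y\,\Psi\,|\,z]=-(D\bar y)\,v. \tag{15}$$

Let $\nabla_y^*$ denote the operator $\nabla^*$ for the conditional law of $y$ given $z$. The functions $\nabla_y^*\nabla_yf$, with $f\in C_c^\infty(O\times\mathbb R^{I_J})$, are dense in
$$\{F\in L^2:\ F=0\text{ for }z\notin O,\ \ \mathbb E[F\,|\,z]=0\}.$$
To see this, test an element of this space orthogonal to them against products $f_1(z)f_2(y)$, with $f_2$ in a countable dense family. The density fact of Step 3 then shows that it is constant, hence zero, on almost every fibre.

The conditions (14) are open. So we can choose $f$ such that
$$e:=\Psi+\nabla_y^*w,\qquad\text{where } w=\nabla_yf,$$
has $\|e\|_{L^2}\le1$, and such that (14) holds with $\nabla^*v+e$ in place of $\nabla^*v$. Put
$$\beta=\mathbb E\|\nabla_y^2f\|_{\rm HS}^2 .$$

Let $\tau\in C_c^\infty(\mathbb R^{I_J})$ equal $1$ near $0$, and define
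$$v_R(z,y)=\big(\tau(y/R)\,v(z),\ w(z,y)\big).$$
As $R\to\infty$,
$$\nabla^*v_R=\tau(y/R)(\nabla^*v+\Psi)+\nabla_y^*w\ \longrightarrow\ \nabla^*v+e\quad\text{in }L^2 .$$
Hence $v_R\in\mathcal K$ for large $R$. For large $R$, the two off-diagonal blocks of $Dv_R$ have disjoint supports. Therefore
$$\Gamma(v_R)=\mathbb E\big[\tau(y/R)^2\operatorname{tr}((Dv)^2)\big]+\beta\ \longrightarrow\ \Gamma(v)+\beta. \tag{16}$$

It remains to bound $\beta$ from below. Since $Q_J$ depends only on $y$, condition (14) for $v_R$ gives
$$a-\|Q_J-x\|_{L^2}\le\mathbb E[Q_J\nabla^*v_R]=\mathbb E[w\cdot\nabla Q_J]\le(C/J)^{1/2}\,\|w\|_{L^2}, \tag{17}$$
where the last step uses (10).

Put $\bar w=\mathbb E[w\,|\,z]$. Integration by parts in $y$, followed by (15), gives
$$\bar w=\mathbb E[(y-\bar y)\nabla_y^*w\,|\,z]=\mathbb E[(y-\bar y)\,e\,|\,z]+(D\bar y)\,v .$$
By (12), $\|\bar w\|_{L^2}\le C(v)$, uniformly in large $J$.

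The conditional law of $y$ is log-concave, and $w=0$ for $z\notin O$. Apply (K) to each component of $w$, using (12) and $\log|I_J|\lesssim J$. This gives
$$\mathbb E|w-\bar w|^2\le CJ\beta,$$
with $C$ independent of $v$ and $J$. Inserting both bounds into (17),
$$a-\|Q_J-x\|_{L^2}\le C_1\beta^{1/2}+C(v)\,J^{-1/2},$$
where $C_1$ does not depend on $v$ or $J$.

For $J$ large enough, depending on $v$, we conclude that $\beta\ge a^2/(4C_1^2)$. By (16), the claim holds with $c_0=a^2/(8C_1^2)$ and $v'=v_R$ for large $R$. This proves Theorem 1. ∎

## 6. Proof of Theorem 4

We return to the notation of construction (V). By (1),
$$l_s=K_s^{1/2}\big(3g\,\mathbf 1_{s<\bar T}\,(\theta_sZ_s)\prec{:}X_s^2{:}-F_s\big).$$
The operator $K_s^{1/2}$ vanishes for $s<1$ and has norm $O(s^{-3/2})$ on $L^2$. On bounded intervals of $s$, all the fields involved have bounded spectrum. So (V1) and Hölder's inequality give
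$$\mathbb E\int_0^\infty\|l_s\|_2^2\,ds<\infty,\qquad \mathbb E\int_0^T\|u_s\|_2^2\,ds<\infty\quad\text{for each }T<\infty .$$
In particular, the stochastic integral in $D_T$ has mean zero. Then (V3) and (V1) give $\sup_T\mathbb E[-\log D_T]<\infty$.

Write $\log^-t=\max(-\log t,0)$. Since $\log^+t\le t$ and $\sup_T\mathbb ED_T<\infty$, we obtain
$$M:=\sup_T\mathbb E\log^-D_T<\infty .$$
The set $\{D\in L^1:\ D\ge0,\ \mathbb E\log^-D\le M\}$ is convex. It is norm closed by Fatou's lemma, and hence weakly closed. It therefore contains $D_\infty$, so $D_\infty>0$ almost surely.

By (V2), $\nu$ and $\nu_{\rm drift}$ are equivalent. Since relative entropy decreases under measurable maps,
$$H(\nu_{\rm drift}\,|\,\nu)\le\log\mathbb ED_\infty-\mathbb E\log D_\infty<\infty .\qquad∎$$
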